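# A short proof of convergence rates for the projected Euler scheme for obliquely reflected BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Chassagneux, Elie and Kharroubi on the time discretization of obliquely reflected BSDEs. It uses no switching strategies, no Malliavin calculus and no smoothing. We compare each of two processes with a slightly shrunken copy of the other, so that the reflection cannot push the largest difference. The same comparison gives the time regularity of $Z$. The proof needs fewer assumptions than the original and gives better rates, which are sharp when the driver does not depend on $z$.

## 1. Setting and results

### 1.1. The equation and the scheme

Let $W$ be a $q$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$, and write $E_t=E[\,\cdot\mid\mathcal F_t]$. Let $X$ solve $dX=b(X)dt+\sigma(X)dW$ in $\mathbb R^m$, with $X_0=x_0$.

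**On $\mathbb R^d$ we use the norm $|y|=\max_i|y^i|$.** All other norms are Euclidean, and $z^i$ is the $i$th row of $z\in\mathbb R^{d\times q}$. For processes, put $U^*=\sup_{t\le T}|U_t|$ and $\|V\|_{\mathcal H^p}=\|(\int_0^T|V|^2dt)^{1/2}\|_p$. We assume the following.

**(A1)** The functions $b,\sigma,g,c^{ij}$ are $L$-Lipschitz. The component $f^i$ depends on $z$ only through $z^i$, and for some $\ell\in[0,L]$,
$$|f^i(x,y,z^i)-f^i(x',y',z'^i)|\le L|x-x'|+L|y-y'|+\ell|z^i-z'^i|.$$

**(A2)** We have $c^{ii}=0$, $c^{ij}\ge c_0>0$ for $i\ne j$, and $\inf_x(c^{ij}+c^{jk}-c^{ik})>0$ for $i\ne j$, $j\ne k$. Moreover,
$$g(x)\in\mathcal Q(x):=\{y:\ y^j-y^i\le c^{ij}(x)\text{ for all }i,j\}.$$

The obliquely reflected BSDE is
$$
\begin{gathered}
dY=-\Phi\,dt-dK+Z\,dW,\qquad \Phi=f(X,Y,Z),\qquad Y_T=g(X_T),\qquad Y_t\in\mathcal Q(X_t),\\
dK^i\text{ is carried by }\{t:\ Y^j_t-Y^i_t=c^{ij}(X_t)\text{ for some }j\neq i\}.
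\end{gathered}\tag{1}
$$
Here $Y$ and $K$ are continuous, each $K^i$ is nondecreasing from $0$, $Y^*,K_T\in L^2$, and $Z\in\mathcal H^2$. As in [3], we take the existence of a solution from [2, 7, 8]. We use no property of it beyond this definition.

A *grid* is a set $\pi=\{0=t_0<\dots<t_n=T\}$. Put $h_k=t_{k+1}-t_k$, $|\pi|=\max_k h_k$ and $\Delta W_k=W_{t_{k+1}}-W_{t_k}$. The intervals $[t_k,t_{k+1})$ are its *cells*. Let $X^\pi$ be the continuous Euler approximation of $X$, and let $\Re\subset\pi$ be a grid of reflection dates.

The oblique projection is $\mathcal P^i(x,y)=\max_j(y^j-c^{ij}(x))$. For $L|\pi|<1$, the scheme of [3] starts from $U_T=g(X^\pi_T)$ and sets, for $t\in[t_k,t_{k+1})$,
$$
\begin{aligned}
\bar V_t&=h_k^{-1}E_{t_k}\big[\hat U_{t_{k+1}}\Delta W_k^\top\big],\\
U_t&=E_t\hat U_{t_{k+1}}+(t_{k+1}-t)\,f(X^\pi_{t_k},U_{t_k},\bar V_{t_k}).
\end{aligned}\tag{2}
$$
Here $\hat U_t=\mathcal P(X^\pi_t,U_t)$ if $t\in\Re$, and $\hat U_t=U_t$ otherwise. In [3], the triple $(U,\hat U,\bar V)$ is written $(\tilde Y^{\Re,\pi},Y^{\Re,\pi},\bar Z^{\Re,\pi})$. Define the squared errors
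$$\mathcal E_Y(t)=|Y_t-U_t|^2+|Y_t-\hat U_t|^2,\qquad \mathcal E_Z=\|Z-\bar V\|_{\mathcal H^2}^2 .$$

### 1.2. Previous results

Chassagneux, Elie and Kharroubi [3, Theorem 5.4] also assume that $f^i$ depends on $y$ only through $y^i$. Their condition (Hc) says that each $c^{ij}$ is a $C^2$ function with bounded derivatives minus a convex function with bounded derivative. For every $\epsilon>0$ they obtain:

- **(i)** Under (Hc), with $|\Re|\sim\log\sqrt d/(\epsilon\log(1/|\pi|))$, one has $\sup_tE\,\mathcal E_Y(t)+\mathcal E_Z\le C_\epsilon(\log(1/|\pi|))^{-1/2+\epsilon}$. The proof also uses that $f$ is bounded in $z$.
- **(ii)** If $\ell=0$ and $\Re=\pi$, then $\max_kE\,\mathcal E_Y(t_k)\le C_\epsilon|\pi|^{1-\epsilon}$. Under (Hc), also $\sup_tE\,\mathcal E_Y(t)\le C_\epsilon|\pi|^{1/2-\epsilon}$.
- **(iii)** Under (Hc), if $\ell=0$ and $|\Re|\sim|\pi|^{2/3}$, then $\mathcal E_Z\le C_\epsilon|\pi|^{1/3-\epsilon}$.
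- **(iv)** For constant costs, (ii) and (iii) hold with $\epsilon=0$.

The best later result I know is that of Chassagneux and Richou [4]. They work under (A1)–(A2), but modify (2) by truncating the Brownian increments. Their squared errors are of order $|\pi|^{1/2}\log(2T/|\pi|)$ for $Y$ and $|\pi|^{1/6}\log^{1/2}(2T/|\pi|)$ for $Z$.

For value functions of switching problems, where $X$ may also be controlled, Gassiat, Kharroubi and Pham [6] obtain the squared error $|\pi|\log(2T/|\pi|)$. In both papers the logarithm disappears for constant costs.

### 1.3. What is new

Fix $\gamma<1$. Constants $C$ depend on $\gamma$ and on the data, but never on the grids.

**Theorem.** *Assume (A1)–(A2). Let $\Re\subset\pi$ be any grids with $L|\pi|\le\gamma$, and put $\delta=(|\Re|+\ell^2|\pi|^{1/2})^{1/2}$. Then*
$$E\sup_{t\le T}\mathcal E_Y(t)\le C\delta^2,\qquad \mathcal E_Z\le C\delta .$$

This contains (i)–(iv), with no loss of $\epsilon$ in the exponents and without (Hc) or boundedness in $z$:

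- In case (i), $\delta\le C_\epsilon(\log(1/|\pi|))^{-1/2}$.
- In case (ii), $\delta^2=|\pi|$.
- In case (iii), $\delta\le C|\pi|^{1/3}$.

For $\Re=\pi$, the squared errors for $(Y,Z)$ are of order $(|\pi|^{1/2},|\pi|^{1/4})$ in general, without truncation. When $\ell=0$ they are of order $(|\pi|,|\pi|^{1/2})$, and Section 7 shows that both of these orders are sharp. I do not claim sharpness for $\ell>0$.

The number $\gamma$ only makes explicit how the condition $L|\pi|<1$ of [3] must be read. No bound is uniform as $L|\pi|\uparrow1$, because $f^i=Ly^i$ and $g^i=1$ give $U^i_0=\prod_k(1-Lh_k)^{-1}$.

The main contribution is the proof. The arguments of [3, 4] represent solutions by optimally switched BSDEs, bound the number of switches, and differentiate a regularized equation in the Malliavin sense. Here one comparison estimate, Proposition 4, is applied twice and replaces all of these steps.

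Several ingredients are classical. Shrinking towards a strict supersolution is a device from the viscosity theory of switching systems [9], used for penalty schemes in [13]. Lemma 2 is the usual energy estimate for reflected BSDEs [5]. The role of the $L^2$-regularity of $Z$ goes back to [14, 10, 1]. The doubling step in Section 5 is modelled on Marchaud's inequality in approximation theory.

### 1.4. Tools

We use textbook stochastic calculus [12]. We also use that a Lipschitz BSDE without reflection, with square integrable data, has a unique square integrable solution, obtained by Picard iteration [11]. Finally, we use the standard estimates
$$\|X^*\|_4+\|(X^\pi)^*\|_4\le C,\qquad \|(X-X^\pi)^*\|_4\le C|\pi|^{1/2},\qquad E_s|X_t-X_s|^2\le C(t-s)(1+|X_s|^2)\quad(s\le t).\tag{3}$$

## 2. Two lemmas on scalar semimartingales

In this section each $D$ is a real càdlàg process with $dD=-dB+H\,dW$, where $B$ is adapted and of finite variation, and $H\in\mathcal H^2$. Inequalities between differentials mean that the difference is a nonnegative measure.

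**Lemma 1 (maximum principle).** *Let $D^k$ be finitely many such processes, and let $M=\max(0,\max_kD^k)$. Let $\Lambda$ be continuous, adapted and nondecreasing from $0$. Suppose that, for each $k$,*
$$dB^k\le L(M+|H^k|)\,dt+d\Lambda\quad\text{on the set }\{t: D^k_{t-}=M_{t-}\}.$$
*Then $\|M^*\|_p\le C_p\|M_T+\Lambda_T\|_p$ for $p\ge2$.*

*Proof.* Tanaka's formula for càdlàg semimartingales [12, §IV.7] gives $dS^+\ge 1_{\{S_->0\}}dS$. Hence
$$d(S\vee S')\ge 1_{\{S_->S'_-\}}dS+1_{\{S_-\le S'_-\}}dS'.$$
Add $D^0=0$ to the family. By induction, $dM\ge\sum_k1_{I_k}dD^k$ for a predictable partition $(I_k)$ with $I_k\subset\{D^k_-=M_-\}$. Put $H=\sum_k1_{I_k}H^k$ and $\beta=LH/|H|$, with $0/0=0$. Then
$$dM\ge -LM\,dt-d\Lambda+H\cdot(dW-\beta\,dt).$$

Let $\tilde P$ be the Girsanov measure under which $W-\int\beta\,dt$ is a Brownian motion. Since $|\beta|\le L$, its density process $\Gamma$ satisfies $E_t(\Gamma_T/\Gamma_t)^3\le e^{3L^2T}$. In particular $\tilde E(\int|H|^2dt)^{1/2}<\infty$, so $\int e^{Lt}H\cdot(dW-\beta\,dt)$ is a $\tilde P$-martingale. Integrating $d(e^{Lt}M_t)$ and using Hölder's inequality, we get
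$$M_t\le e^{LT}\tilde E_t[M_T+\Lambda_T]\le C\big(E_t(M_T+\Lambda_T)^{3/2}\big)^{2/3}.$$
Doob's inequality in $L^{2p/3}$ finishes the proof. ∎

**Lemma 2 (energy).** *If $p\ge2$ and $H\in\mathcal H^p$, then*
$$\|H\|_{\mathcal H^p}^2\le C_p\|D^*\|_p\Big(\|D^*\|_p+\Big\|\int_0^T|dB|\Big\|_p\Big).$$

*Proof.* Itô's formula gives
$$\int_0^T|H|^2dt\le D_T^2+2D^*\int_0^T|dB|-2\int_0^TD_-H\,dW.$$
Take $L^{p/2}$ norms. By the Burkholder–Davis–Gundy (BDG) inequality, the last term contributes at most $C_p\|D^*\|_p\|H\|_{\mathcal H^p}$. Young's inequality absorbs it. ∎

## 3. Projected processes

A *projected process* on $(\Re,\pi)$ is a càdlàg adapted process $U$, with $U^*\in L^2$, such that
$$dU=-F\,dt-dA+V\,dW,\qquad U_T=g(X^\pi_T),\qquad F,V\in\mathcal H^2 .$$
Here $A_0=0$, and $A$ is constant except for jumps at the dates $r\in\Re\setminus\{0\}$, where $U_{r-}=\mathcal P(X_r^\pi,U_r)$.

By (A2), $\mathcal P(x,y)\in\mathcal Q(x)$ and $y^i\le\mathcal P^i(x,y)\le\max_jy^j$. So each $A^i$ is nondecreasing, and $U_{r-}\in\mathcal Q(X^\pi_r)$. If $A^i$ jumps at $r$, then $U^i_{r-}=U^j_r-c^{ij}(X^\pi_r)$ for some $j\ne i$. Since $U^j_r\le U^j_{r-}$,
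$$dA^i\text{ is carried by }\{t:\ U^j_{t-}-U^i_{t-}\ge c^{ij}(X^\pi_t)\text{ for some }j\ne i\}.\tag{4}$$

We need two examples.

**The scheme (2).** Here $F_t=f(X^\pi_{t_k},U_{t_k},\bar V_{t_k})$ on $[t_k,t_{k+1})$, and $V$ is the integrand in the martingale representation of $\hat U_{t_{k+1}}$. By Itô's isometry,
$$\bar V_t=h_k^{-1}E_{t_k}\int_{t_k}^{t_{k+1}}V_s\,ds,\qquad t\in[t_k,t_{k+1}).\tag{5}$$
Thus $\bar V$ is the orthogonal projection of $V$ in $\mathcal H^2$ onto the adapted processes that are constant on cells. We define $\bar Z$ from $Z$ in the same way.

**The semi-discrete process.** For an arbitrary grid $\pi$, take $\Re=\pi$ and $F=f(X^\pi,U,V)$. This process is built by solving one ordinary BSDE on each cell, backwards in time.

**Lemma 3 (moments).** *In both examples, and also for $(U,V,F,A)=(Y,Z,\Phi,K)$,*
$$\|U^*\|_4+\|V\|_{\mathcal H^4}+\|F\|_{\mathcal H^4}+\|A_T\|_4\le C .$$

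*Proof. Step 1: the bound on $U$.* For $Y$ and for the semi-discrete process, apply Lemma 1 to the $2d$ processes $\pm U^i$, so that $M=|U|$. By (1) or (4), $dA^i$ vanishes where $U^i_-=M_-$. For $-U^i$, it enters $dB$ with a minus sign. Also
$$|F^i|\le L(M+|V^i|)+C(1+|X|+|X^\pi|).$$
Hence $\|U^*\|_4\le C$.

For the scheme, write $F^i_{t_k}=f^i(X^\pi_{t_k},U_{t_k},0)+\beta\cdot\bar V^i_{t_k}$, where $\beta$ is $\mathcal F_{t_k}$-measurable and $|\beta|\le L$. Then
$$U^i_{t_k}=E_{t_k}\big[(1+\beta\cdot\Delta W_k)\hat U^i_{t_{k+1}}\big]+h_kf^i(X^\pi_{t_k},U_{t_k},0).$$
The Cauchy–Schwarz inequality and $|\hat U|\le|U|$ give
$$(1-Lh_k)|U_{t_k}|\le(1+L^2h_k)^{1/2}\big(E_{t_k}|U_{t_{k+1}}|^2\big)^{1/2}+Ch_k(1+|X^\pi_{t_k}|).$$
Put $\mu_t=(E_t[(1+(X^\pi)^*)^2])^{1/2}$. Backward induction and the discrete Gronwall lemma give $|U_{t_k}|\le C\mu_{t_k}$. Since $h_kF_{t_k}=U_{t_k}-E_{t_k}\hat U_{t_{k+1}}$, formula (2) yields $U^*\le C\mu^*$. By Doob's inequality, $\|U^*\|_4\le C$.

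*Step 2: the other bounds.* In all three cases,
$$\|F\|_{\mathcal H^4}\le C(1+\|V\|_{\mathcal H^4}).$$
For the scheme this uses $\|\bar V\|_{\mathcal H^4}^2\le2\|V\|^2_{\mathcal H^4}$. Indeed, for $0\le\chi\in L^2$, Jensen's and Doob's inequalities give
$$E\Big[\chi\int_0^T|\bar V|^2dt\Big]\le E\Big[\max_kE_{t_k}\chi\int_0^T|V|^2dt\Big]\le2\|\chi\|_2\|V\|^2_{\mathcal H^4}.$$

The equation for $U$ and BDG now give $\|A_T\|_4\le C(1+\|V\|_{\mathcal H^4})$. Lemma 2 then gives $\|V\|^2_{\mathcal H^4}\le C(1+\|V\|_{\mathcal H^4})$, which proves the lemma provided $V\in\mathcal H^4$.

For the scheme, $V\in\mathcal H^4$ by BDG, because each $\hat U_{t_k}\in L^4$. In the other two cases, run Step 2 on the process stopped when $\int_0^t|V|^2ds$ reaches a level $R$, and let $R\to\infty$. ∎

## 4. The comparison estimate

**Proposition 4.** *Let $U$ be either of the two projected processes. Suppose that $\rho\in\mathcal H^2$ and $0\le e\in\mathcal H^2$ satisfy, for each $i$,*
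$$|F^i-\rho^i-\Phi^i|\le L|U-Y|+L|V^i-Z^i|+e .\tag{6}$$
*Put $J_t=\int_0^t\rho\,ds$ and $\Delta=|\Re|^{1/2}+\|J^*\|_4+\|e\|_{\mathcal H^2}$. Then*
$$\|(Y-U)^*\|_2+\|Z-V\|^2_{\mathcal H^2}\le C\Delta .$$

The term $\rho$ is needed only for the scheme with $\ell>0$.

*Proof. Step 1: the constraint is almost satisfied.* Let $t<T$, and let $r$ be the first date of $\Re$ strictly after $t$. Then $U_t=E_t[U_{r-}+\int_t^rF\,ds]$ and $U_{r-}\in\mathcal Q(X^\pi_r)$. Therefore
$$U^j_t-U^i_t\le c^{ij}(X_t)+E_t\Big[L|X^\pi_r-X_t|+2\int_t^r|F|\,ds\Big].$$
Also $Y^j_t-Y^i_t\le c^{ij}(X^\pi_t)+L|X_t-X^\pi_t|$. Define
$$\eta=|\Re|^{1/2}\Big(1+X^*+\Big(\int_0^T|F|^2ds\Big)^{1/2}\Big)+(X-X^\pi)^*+J^*,\qquad \varepsilon_t=C_1\sup_{s\le t}E_s\eta .$$
By (3), if the constant $C_1$ is large enough, then
$$
\begin{aligned}
(U+J)^j_t-(U+J)^i_t&\le c^{ij}(X_t)+\varepsilon_t/2,\\
(Y-J)^j_t-(Y-J)^i_t&\le c^{ij}(X^\pi_t)+\varepsilon_t/2 .
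\end{aligned}\tag{7}
$$
The process $\varepsilon$ is positive, adapted and nondecreasing. It is continuous because the filtration is Brownian. So (7) holds almost surely for all $t$, and for left limits as well. By Doob's inequality, (3) and Lemma 3, $\|\varepsilon_T\|_4\le C\Delta$.

*Step 2: shrinking restores the constraint strictly.* Put $\theta=c_0/(c_0+\varepsilon)$ and $\lambda=1-\theta$. Then $\lambda$ is continuous and nondecreasing, $\lambda\le\min(1,\varepsilon/c_0)$, and
$$\theta\,(c+\varepsilon/2)<c\qquad\text{for all }c\ge c_0.\tag{8}$$
Consider the $2d$ processes
$$D^i=Y^i-\theta(U^i+J^i),\qquad D^{d+i}=U^i-\theta(Y^i-J^i),$$
and let $M=\max(0,\max_kD^k)$.

For $dK^i$-almost every $t$, there is $j\ne i$ with $Y_t^j-Y_t^i=c^{ij}(X_t)$. Then (7) and (8) give $D^j_{t-}>D^i_{t-}$. Likewise, when $A^i$ jumps, (4), (7) and (8) give $D^{d+j}_{t-}>D^{d+i}_{t-}$ for some $j$. Hence
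$$dK^i=0\ \text{ on }\{D^i_-=M_-\},\qquad dA^i=0\ \text{ on }\{D^{d+i}_-=M_-\}.\tag{9}$$

*Step 3: the maximum principle.* The product rule gives $dD^k=-dB^k+H^kdW$, where $H^i=Z^i-\theta V^i$, $H^{d+i}=V^i-\theta Z^i$, and
$$
\begin{aligned}
dB^i&=\big[\lambda\Phi^i-\theta(F^i-\rho^i-\Phi^i)\big]dt+dK^i-\theta\,dA^i-(U^i+J^i)\,d\lambda,\\
dB^{d+i}&=\big[\lambda F^i+\theta(F^i-\rho^i-\Phi^i)\big]dt+dA^i-\theta\,dK^i-(Y^i-J^i)\,d\lambda .
\end{aligned}
$$
Let $G=|Y|+|U|+|Z|+|V|+|\Phi|+|F|$. Directly from the definitions,
$$|Y-U|\le M+\lambda(|Y|+|U|)+|J|,\tag{10}$$
and $\theta|V^i-Z^i|\le|H^k|+\lambda G$ for $k\in\{i,d+i\}$. Together with (6) and (9), these bounds verify the hypothesis of Lemma 1 with
$$d\Lambda=\big((2L+1)\lambda G+L|J|+e\big)dt+(|Y|+|U|+|J|)\,d\lambda .$$
Since $|Y_T-U_T|\le L(X-X^\pi)^*$, we have
$$M_T+\Lambda_T\le C\Big[(X-X^\pi)^*+J^*+\int_0^Te\,dt+\varepsilon_T\Big(Y^*+U^*+\int_0^TG\,dt\Big)\Big].$$
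By Hölder's inequality and Lemma 3, the right side has $L^2$ norm at most $C\Delta$. Lemma 1 and (10) give $\|(Y-U)^*\|_2\le C\Delta$.

Finally, apply Lemma 2 with $p=2$ to $Y^i-U^i$. The factor in parentheses there is bounded by Lemma 3. Hence $\|Z-V\|_{\mathcal H^2}^2\le C\|(Y-U)^*\|_2\le C\Delta$. ∎

## 5. Time regularity of $Z$

**Lemma 5.** *For every grid $\pi$ there is $N\in\mathcal H^2$ that is a martingale on each cell and satisfies*
$$\|Z-N\|^2_{\mathcal H^2}\le C|\pi|^{1/2},\qquad E\int_{t_{n-1}}^T|N|^2dt\le C|\pi| .$$

*Proof.* Let $U$ be the semi-discrete process on $\pi$. Proposition 4, with $\rho=0$ and $e=L|X-X^\pi|$, gives $\|Z-V\|_{\mathcal H^2}^2\le C|\pi|^{1/2}$.

We claim that $U_{t_k}$ is measurable for $\mathcal G_k=\sigma(W_{t_1},\dots,W_{t_k})$, up to null sets. This is clear for $k=n$. If it holds for $k+1$, then
$$\xi_k:=U_{t_{k+1}-}=\mathcal P(X^\pi_{t_{k+1}},U_{t_{k+1}})$$
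is $\mathcal G_{k+1}$-measurable. So the data of the BSDE on $[t_k,t_{k+1}]$ are adapted to the filtration $\mathcal G_k\vee\sigma(W_s-W_{t_k}:t_k\le s\le t)$. By independence of increments, so are its Picard iterates, and hence its solution. This proves the claim for $k$.

Thus $\xi_k=\varphi(W_{t_{k+1}})$ for a $\mathcal G_k$-measurable random function $\varphi$. Let $p_s$ be the heat kernel. On the cell, $E_t\xi_k=(p_{t_{k+1}-t}*\varphi)(W_t)$, so
$$\xi_k=E_{t_k}\xi_k+\int_{t_k}^{t_{k+1}}N\,dW,\qquad N_t=\nabla(p_{t_{k+1}-t}*\varphi)(W_t).$$
The gradient commutes with the heat semigroup, so $N$ is a martingale on $[t_k,t_{k+1})$. Comparing with the equation for $U$,
$$\int_{t_k}^{t_{k+1}}(V-N)\,dW=\int_{t_k}^{t_{k+1}}F\,dt-E_{t_k}\int_{t_k}^{t_{k+1}}F\,dt .$$
Hence $\|V-N\|_{\mathcal H^2}^2\le C|\pi|\,\|F\|^2_{\mathcal H^2}\le C|\pi|$, which gives the first bound.

On the last cell, $\xi_{n-1}=g(X^\pi_T)$. So $E\int_{t_{n-1}}^T|N|^2dt\le CE|X^\pi_T-X^\pi_{t_{n-1}}|^2\le C|\pi|$. ∎

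**Proposition 6.** *For every grid $\pi$, $\|Z-\bar Z\|^2_{\mathcal H^2}\le C|\pi|^{1/2}$.*

*Proof.* Put $Z_t=0$ for $t>T$, and $E_s=E$ for $s<0$. For $h>0$ define the bounded functions
$$\omega(h)=\int_0^TE|Z_t-E_tZ_{t+h}|^2dt,\qquad \alpha(h)=\int_0^TE|Z_t-E_{t-h}Z_t|^2dt .$$

*Step 1: $\omega(h)\le Ch^{1/2}$.* We may assume $h<T$. Form two grids from $0$, $T$ and the points $T-kh\in(0,T)$, one using even $k$ and the other odd $k$. Both have mesh at most $2h$.

If $t<T-h$, then $t$ and $t+h$ lie in the same cell of one of these grids. With the process $N$ of that grid,
$$Z_t-E_tZ_{t+h}=(Z-N)_t-E_t(Z-N)_{t+h}.$$
By Lemma 5, these times contribute at most $Ch^{1/2}$ to $\omega(h)$. The remaining times contribute $E\int_{T-h}^T|Z|^2dt$. This is also at most $Ch^{1/2}$ by Lemma 5, since $[T-h,T)$ is the last cell of the odd grid.

*Step 2: $\alpha(h)\le Ch^{1/2}$.* By orthogonality and a shift in $t$,
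$$\alpha(2h)-\alpha(h)=\int_0^TE|(E_{t-h}-E_{t-2h})Z_t|^2dt=\int_0^TE|(E_t-E_{t-h})Z_{t+h}|^2dt .$$
On the other hand,
$$Z_t-E_{t-h}Z_t=(E_t-E_{t-h})Z_{t+h}+(\mathrm{Id}-E_{t-h})(Z_t-E_tZ_{t+h}).$$
Therefore $\alpha(h)\le2(\alpha(2h)-\alpha(h))+2\omega(h)$, that is,
$$\alpha(h)\le\tfrac23\big(\alpha(2h)+\omega(h)\big).$$
Iterate this inequality. Since $\alpha$ is bounded and $2\sqrt2<3$,
$$\alpha(h)\le\sum_{k\ge0}(2/3)^{k+1}\omega(2^kh)\le Ch^{1/2}.$$

*Step 3: conclusion.* Let $h=|\pi|$. On $[t_k,t_{k+1})$ put $\zeta_t=h^{-1}\int_{t_k+h}^{t_k+2h}E_{t_k}Z_u\,du$. Then
$$Z_t-\zeta_t=(Z_t-E_{t_k}Z_t)+\frac1h\int_{t_k+h}^{t_k+2h}E_{t_k}(Z_t-E_tZ_u)\,du .$$
The two terms are orthogonal, $t_k\ge t-h$, and $0\le u-t\le2h$. Since $\zeta$ is adapted and constant on cells,
$$\|Z-\bar Z\|_{\mathcal H^2}^2\le\|Z-\zeta\|_{\mathcal H^2}^2\le\alpha(h)+\frac1h\int_0^{2h}\omega(s)\,ds\le Ch^{1/2}.\qquad∎$$

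## 6. Proof of the Theorem

Let $U$ be the scheme. On $[t_k,t_{k+1})$ choose $\mathcal F_{t_k}$-measurable vectors $\beta^i$, with $|\beta^i|\le\ell$, such that
$$F^i=f^i(X^\pi_{t_k},U_{t_k},\bar Z^i)+\beta^i\cdot(\bar V^i-\bar Z^i).$$
Put $\rho^i=\beta^i\cdot(\bar V^i-V^i)$. Then $F^i-\rho^i=f^i(X^\pi_{t_k},U_{t_k},\bar Z^i)+\beta^i\cdot(V^i-\bar Z^i)$. So (6) holds with
$$e_t=L|X_t-X^\pi_{t_k}|+L|U_t-U_{t_k}|+2\ell|Z_t-\bar Z_t| .$$

There is no reflection inside a cell, so
$$E|U_t-U_{t_k}|^2\le CE\int_{t_k}^{t_{k+1}}(|F|^2+|V|^2)\,ds.$$
By (3), Lemma 3 and Proposition 6,
$$\|e\|_{\mathcal H^2}^2\le C(|\pi|+\ell^2|\pi|^{1/2}).$$

By (5), $E_{t_k}\int_{t_k}^{t_{k+1}}\rho\,dt=0$, so $(J_{t_k})_k$ is a martingale. Put $j_k=\int_{t_k}^{t_{k+1}}|\rho|\,dt$. Then $J^*\le\max_k|J_{t_k}|+\max_kj_k$. The discrete BDG inequality and the Cauchy–Schwarz inequality give
$$\|J^*\|_4\le C\Big\|\Big(\sum_kj_k^2\Big)^{1/2}\Big\|_4\le C|\pi|^{1/2}\|V-\bar V\|_{\mathcal H^4}\le C|\pi|^{1/2}.$$

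Since $|\pi|\le|\Re|$, we have $\Delta\le C\delta$. Proposition 4 yields
$$\|(Y-U)^*\|_2+\|Z-V\|^2_{\mathcal H^2}\le C\delta.$$

Next, $(Y-\hat U)^*\le(Y-U)^*$. For $t>0$ this holds because $\hat U_t=U_{t-}$ and $Y$ is continuous. For $t=0$ it holds because $\mathcal P(x_0,\cdot)$ fixes $Y_0$ and is $1$-Lipschitz in the maximum norm. This proves the bound on $\mathcal E_Y$.

Finally, since (5) is an orthogonal projection,
$$\mathcal E_Z=\|Z-\bar Z\|^2_{\mathcal H^2}+\|\bar Z-\bar V\|^2_{\mathcal H^2}\le C|\pi|^{1/2}+\|Z-V\|^2_{\mathcal H^2}\le C\delta .\qquad∎$$

## 7. Sharpness for $\ell=0$

Take $d=2$, $X=W$ scalar, and
$$f=0,\qquad c^{12}(x)=1+|x|,\qquad c^{21}=1,\qquad g(x)=(-1-|x|,\,0).$$
By Tanaka's formula, (1) is solved by $Y=g(W)$, $Z=(-\operatorname{sgn}W,0)$, $K^2=0$, and $K^1$ the local time of $W$ at $0$. Let $\Re=\pi$ be uniform with step $h$.

Jensen's inequality and backward induction give $\hat U_{t_k}=g(W_{t_k})$. Hence $U_0^1=-1-E|W_h|$, and
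$$\mathcal E_Y(0)=(E|W_1|)^2\,h.$$

Now let $t\in[t_k+h/2,t_{k+1})$. The event $\{|W_{t_k}|\le\sqrt h\}$ has probability at least $c\sqrt h$, where $c>0$ depends only on $T$. On this event, the conditional variance of $\operatorname{sgn}W_t$ given $\mathcal F_{t_k}$ is bounded below by a positive absolute constant. Since $\bar V_t$ is $\mathcal F_{t_k}$-measurable, $\mathcal E_Z\ge c'\sqrt h$ for some $c'>0$.

So neither order in the Theorem can be improved when $\ell=0$ and $\Re=\pi$.
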